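# Sharp sparsity thresholds and optimal rates in the degree-corrected Cox network model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degree-corrected Cox model describes a directed network in continuous time through $2n$ time-varying degree parameters and a time-varying homophily parameter. Its existing consistency theory requires every pair of nodes to interact at a rate above $n^{-1/37}$. We determine how sparse the network can be. Suppose that the covariates are bounded and that no node dominates the network. Then the homophily parameter can be estimated consistently if and only if the total intensity $\Lambda_n$ diverges, and the local estimating equations attain the minimax uniform rate $(\log\Lambda_n/\Lambda_n)^{2/5}$. This holds even when almost all nodes are isolated. For the degree parameters we obtain the consistency threshold and the minimax uniform rate for every profile of expected degrees. The upper bounds follow from a finite-sample theorem that also permits diverging covariates. We further prove asymptotic normality, with no incidental parameter bias.

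## 1 Introduction

Records of emails, calls and collaborations consist of time-stamped interactions between pairs of nodes. Perry and Wolfe (2013) modelled such records by counting processes with Cox-type intensities, and Kreiß et al. (2019) let the covariate effects change with time. Chen et al. (2023) added a time-varying sender effect and receiver effect for each of the $n$ nodes, and estimated all parameters by kernel-weighted equations.

Let $q_n$ bound the absolute log-intensities, let $\kappa_n$ bound the covariates, and let $h_1$ be the bandwidth for the degree parameters. The main theorem of Chen et al. (2023) assumes
$$
(q_n+1)e^{19q_n}\kappa_n^3\sqrt{\log(nh_1)/(nh_1)}\to0. \tag{1}
$$
It bounds the uniform errors of the degree and homophily estimators by essentially $\sqrt{\log(nh_1)/(nh_1)}$ times $(q_n+1)e^{13q_n}\kappa_n^3$ and $(q_n+1)e^{7q_n}\kappa_n^2$, respectively. A later version (Chen et al., 2025) proves consistency when $\kappa_n^2\{e^{37q_n}\log(nh_1)/(nh_1)\}^{1/2}\to0$. Both results need expected degrees larger than $n^{36/37}$. Even for dense networks, the uniform bound for the homophily parameter is no better than $n^{-2/5}$, although of order $n^2$ interactions are observed.

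More is known in static models. Feng et al. (2026) estimate the parameters of a sparse $\beta$-model without covariates at the minimax rate by counting cycles. Graham (2017) handles sparse networks by conditioning the degree parameters away. Fernández-Val and Weidner (2016) found that dense two-way Poisson regression has no incidental parameter bias.

Our approach is closest to work on entropic optimal transport, whose inverse problem is a Poisson regression with two-way effects (Dupuy and Galichon, 2014; Galichon and Henry, 2026). Rigollet and Stromme (2022) proved dimension-free rates for bounded costs. Andrade et al. (2023) obtained a parametric rate for a penalized estimator of a linear cost from independent pairs, with mean-square bounds for the potentials. We take from this literature the idea of rescaling the model by the observed margins. Sup-norm stability of matrix scaling has been studied by Landa (2020) and Duan et al. (2026). These works do not treat time-varying parameters, and we do not use their theorems.

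We make three contributions. First, we prove a finite-sample consistency theorem that needs no lower bound on any degree. The error of the homophily estimator depends on the total intensity, and the leading error of a degree estimator is an explicit function of the observed degrees. Second, we prove matching lower bounds. For example, if the covariates are bounded and all intensities have order $e^{-q_n}$, the exact conditions for uniform consistency are
$$
2\log n-q_n\to\infty\quad\text{(homophily)},\qquad \log n-\log\log n-q_n\to\infty\quad\text{(degrees)},
$$
whereas the earlier results need $q_n<(\log n)/37$. Third, we derive central limit theorems and confidence intervals in these sparse regimes.

Sections 2 and 3 recall the model and the estimator. Section 4 states the results, and Section 5 discusses their scope. The proofs are in the supplementary material that follows the references.

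## 2 Degree-corrected Cox network model

Write $[n]=\{1,\dots,n\}$. For $i\ne j$, let $N_{ij}(t)$ count the interactions from $i$ to $j$ up to time $t\in[0,\tau]$, and let $Z_{ij}(t)\in\mathbb R^p$ be an external covariate. We condition on the covariates throughout. The $N_{ij}$ are then independent Poisson processes with intensities
$$
\lambda_{ij}(t)=\exp\{\alpha_i^*(t)+\beta_j^*(t)+Z_{ij}(t)^\top\gamma^*(t)\}. \tag{2}
$$
We set $\lambda_{ii}=0$, $Z_{ii}=0$ and $\beta_n^*=0$. Write $\eta=(\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_{n-1})^\top$ and $\theta=(\eta,\gamma)$. The true parameters may depend on $n$.

The expected out-degree, in-degree and total intensity per unit time are
$$
d_i(t)=\sum_j\lambda_{ij}(t),\qquad d_{n+j}(t)=\sum_i\lambda_{ij}(t),\qquad \Lambda(t)=\sum_{i,j}\lambda_{ij}(t).
$$
Thus an index $k\in[2n]$ refers to a sender if $k\le n$ and to a receiver otherwise.

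Let $B_n\ge1$ be the smallest number such that
$$
B_n^{-1}\le\frac{\Lambda(t)\lambda_{ij}(t)}{d_i(t)d_{n+j}(t)}\le B_n\qquad(i\ne j,\ t\in[0,\tau]).
$$
It measures how far the network is from one without homophily. Under Condition 5 below, Lemma 2 gives $B_n\le3\exp\{6\sup_{i,j,t}|Z_{ij}(t)^\top\gamma^*(t)|\}$. Sparsity and degree heterogeneity therefore do not make $B_n$ large.

## 3 Local estimating equation approach

Fix $0<a<b<\tau$ and a bandwidth $h\le\min(a,\tau-b)$. For a kernel $\mathcal K$, put $\mathcal K_h(u)=\mathcal K(u/h)/h$. Define
$$
d\mathcal M_{ij}(s;\theta)=dN_{ij}(s)-\exp\{\alpha_i+\beta_j+Z_{ij}(s)^\top\gamma\}\,ds.
$$
For $t\in[a,b]$, the estimator $\widehat\theta(t)$ solves
$$
\begin{aligned}
&\sum_{j:j\ne i}\int\mathcal K_h(s-t)\,d\mathcal M_{ij}(s;\theta)=0\quad(i\in[n]),\\
&\sum_{i:i\ne j}\int\mathcal K_h(s-t)\,d\mathcal M_{ij}(s;\theta)=0\quad(j\in[n]),\\
&\sum_{i\ne j}\int Z_{ij}(s)\mathcal K_h(s-t)\,d\mathcal M_{ij}(s;\theta)=0.
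\end{aligned}\tag{3}
$$
These are the equations of Chen et al. (2023) with one common bandwidth. They use a second bandwidth $h_2=O(h_1^2)$ in the last equation; Remark 3 returns to that version.

The observed local degrees are
$$
\widehat d_i(t)=\sum_j\int\mathcal K_h(s-t)\,dN_{ij}(s),\qquad \widehat d_{n+j}(t)=\sum_i\int\mathcal K_h(s-t)\,dN_{ij}(s).
$$
Call $k$ *active* at $t$ if $\widehat d_k(t)>0$. The degree parameter of an inactive index is set to $-\infty$, which solves its equation. The remaining parameters must be finite. Solutions that differ by a shift $(\alpha_i+c,\beta_j-c)$ are identified, and we take $\widehat\beta_n(t)=0$ whenever receiver $n$ is active.

## 4 Theoretical properties

Let $\|\cdot\|$ be the Euclidean or operator norm. Define the symmetric matrix $H(t)$ by
$$
w^\top H(t)w=\min_{u,v\in\mathbb R^n}\frac1{\Lambda(t)}\sum_{i\ne j}\lambda_{ij}(t)\{w^\top Z_{ij}(t)-u_i-v_j\}^2.
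$$
Then $\mathcal I(t)=\Lambda(t)H(t)$ is the information for $\gamma$ per unit time after the degree parameters are profiled out. The following conditions are imposed for all $i\neq j$ and $s,t\in[0,\tau]$. The numbers $\kappa_n,L_n\ge1$ may diverge, while $C_0$ and $\varsigma>0$ are constants.

**Condition 1.** $\|Z_{ij}(t)\|\le\kappa_n$ and $\|Z_{ij}(s)-Z_{ij}(t)\|\le L_n|s-t|$.

**Condition 2.** The function $\theta^*$ has two continuous derivatives, $\|\gamma^{*(l)}(t)\|\le C_0$ for $l=0,1,2$, and
$$
|\alpha_i^{*(l)}(t)+\beta_j^{*(l)}(t)+Z_{ij}(t)^\top\gamma^{*(l)}(t)|\le L_n^l\qquad(l=1,2).
$$

**Condition 3.** $H(t)\succeq\varsigma I_p$.

**Condition 4.** $\mathcal K$ is a symmetric density, Lipschitz on $\mathbb R$ and zero outside $[-1,1]$.

**Condition 5.** $\max_{k\in[2n]}d_k(t)\le\Lambda(t)/3$.

Condition 2 restricts only the derivatives of the degree parameters, so their levels are free. Condition 3 identifies $\gamma^*$, and is normalized by the total intensity rather than by the number of pairs. Condition 5 says that no node sends or receives more than a third of the traffic.

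### 4.1 Consistency

Put
$$
M_n=e+\sup_{t\in[0,\tau]}\Lambda(t),\qquad \Gamma_n=B_n^2\kappa_n,\qquad \rho_n(t)=\sqrt{\frac{\log M_n}{h\Lambda(t)}}+L_n^2h^2.
$$

**Theorem 1.** *There are constants $c_*,C>0$, depending only on $p,\tau,C_0,\varsigma$ and $\mathcal K$, with the following property. Assume Conditions 1–5 and*
$$
\Gamma_n^2\sup_{t\in[a,b]}\rho_n(t)\le c_*. \tag{4}
$$

*(i) With probability at least $1-C/M_n$, equation (3) has a unique solution for every $t\in[a,b]$, and*
$$
\|\widehat\gamma(t)-\gamma^*(t)\|\le C\rho_n(t). \tag{5}
$$
*On the same event, every active sender $i$ and active receiver $j$, possibly with $i=j$, satisfy*
$$
\Big|(\widehat\alpha_i+\widehat\beta_j-\alpha_i^*-\beta_j^*)(t)-\log\frac{\widehat d_i(t)}{\mathbb E\widehat d_i(t)}-\log\frac{\widehat d_{n+j}(t)}{\mathbb E\widehat d_{n+j}(t)}\Big|\le C\Gamma_n\rho_n(t). \tag{6}
$$

*(ii) Let $\ell_1,\dots,\ell_{2n}\in[1,\infty]$. With probability at least $1-Ch^{-1}\sum_ke^{-\ell_k}$, for all $k$ and $t\in[a,b]$ with $\ell_k\le c_*hd_k(t)$, the index $k$ is active and*
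$$
\Big|\log\frac{\widehat d_k(t)}{\mathbb E\widehat d_k(t)}\Big|\le C\sqrt{\frac{\ell_k}{hd_k(t)}}. \tag{7}
$$

**Remark 1.** Part (i) does not involve $n$ or the smallest degree. Taking $j=n$ in (6) gives the error of $\widehat\alpha_i$, and subtracting two instances gives that of $\widehat\beta_j$. In particular, if $h\min_{k,t}d_k(t)\ge C\log(nM_n)$, then with probability at least $1-C/M_n$, for all $t\in[a,b]$,
$$
\|\widehat\eta(t)-\eta^*(t)\|_\infty\le C\sqrt{\frac{\log(nM_n)}{h\min_kd_k(t)}}+C\Gamma_n\rho_n(t).
$$

**Remark 2.** The growth conditions of Chen et al. (2023) imply (4) with $h=h_1$, even when $q_n$ and $\kappa_n$ diverge. To see this, take non-random covariates with a bounded Lipschitz constant, and impose their conditions on $[0,\tau]$. Then $e^{-q_n}\le\lambda_{ij}\le e^{q_n}$, so $B_n\le2e^{4q_n}$ and Condition 5 holds for large $n$. Their identifiability condition gives $H(t)\succeq\varsigma e^{-q_n}I_p$.

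After multiplying the covariates by $e^{q_n/2}$, our conditions hold with $L_n=O(e^{q_n/2})$ and $\Gamma_n=O(e^{8.5q_n}\kappa_n)$. Their requirement $ne^{2q_n}h_1^5\to0$, together with (1), gives $\rho_n=o\{(nh_1)^{-1/2}\}$, and (4) follows from (1). On the original scale, the uniform errors of $\widehat\gamma$ and $\widehat\eta$ are
$$
o_p\Big(\frac{e^{q_n/2}}{\sqrt{nh_1}}\Big)\qquad\text{and}\qquad O_p\Big(\sqrt{\frac{e^{q_n}\log n}{nh_1}}\Big)+o_p\Big(\frac{e^{8.5q_n}\kappa_n}{\sqrt{nh_1}}\Big).
$$
Both improve on the bounds quoted after (1).

**Remark 3.** Two variants are proved in Section B.4.

(a) If $\kappa_n$ is bounded, Theorem 1 holds for arbitrary measurable covariate paths, with $L_nh$ in place of $L_n^2h^2$. The constants then also depend on the bound for $\kappa_n$.

(b) If the covariates are constant in time, Theorem 1 holds for the two-bandwidth estimator of Chen et al. (2023). Here $h=h_1$, and $\rho_n(t)$ is replaced by $\kappa_n$ times the sum of its values at $h_1$ and $h_2$.

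### 4.2 Optimal rates and sparsity thresholds

Suppose now that $\kappa_n$ and $L_n$ are bounded. Then $\Gamma_n$ is bounded, and each intensity varies by a bounded factor over time. Let $\Lambda_n=\Lambda(a)$, and let $d_{(1)}\le\dots\le d_{(2n)}$ be the ordered values of $d_k(a)$. Define
$$
R(x,k)=\min\Big\{1,\Big(\frac{\log(e+kx)}{x}\Big)^{2/5}\Big\},\qquad R_\gamma=R(\Lambda_n,1),\qquad R_\eta=\max_{k\in[2n]}R(d_{(k)},k).
$$
For $\delta>0$, let $\Theta_\delta$ be the set of parameter functions $\theta$ for which each coordinate of $\theta-\theta^*$, and its first two derivatives, are continuous and bounded by $\delta$ in absolute value.

**Theorem 2.** *Assume Conditions 1–5 with bounded $\kappa_n$ and $L_n$.*

*(i) If $R_\gamma\to0$, then $h=R_\gamma^{1/2}$ gives $\sup_{t\in[a,b]}\|\widehat\gamma(t)-\gamma^*(t)\|=O_p(R_\gamma)$. If $R_\eta\to0$, then $h=R_\eta^{1/2}$ gives $\sup_{t\in[a,b]}\|\widehat\eta(t)-\eta^*(t)\|_\infty=O_p(R_\eta)$.*

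*(ii) For each $\delta>0$ there is $c>0$, not depending on $n$, such that all estimators $\widetilde\gamma$ and $\widetilde\eta$ satisfy*
$$
\sup_{\theta\in\Theta_\delta}\mathbb P_\theta\Big\{\sup_{t\in[a,b]}\|\widetilde\gamma(t)-\gamma(t)\|\ge cR_\gamma\Big\}\ge\frac12,\qquad
\sup_{\theta\in\Theta_\delta}\mathbb P_\theta\Big\{\sup_{t\in[a,b]}\|\widetilde\eta(t)-\eta(t)\|_\infty\ge cR_\eta\Big\}\ge\frac12.
$$

**Remark 4.** Suppose that $\theta^*$ satisfies Condition 5 with $1/4$ in place of $1/3$, and that $\delta$ is small. Then all members of $\Theta_\delta$ satisfy Conditions 1–5 with common constants, and (i) holds uniformly over $\Theta_\delta$. So $R_\gamma$ and $R_\eta$ are the minimax rates around any such parameter, whatever its degree profile.

In particular, uniformly consistent estimation of $\gamma$ is possible exactly when $\Lambda_n\to\infty$. For $\eta$ it is possible exactly when
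$$
\min_{k\in[2n]}\frac{d_{(k)}}{\log(1+k)}\to\infty.
$$
For dense networks, $R_\gamma\asymp(\log n/n^2)^{2/5}$.

### 4.3 Asymptotic normality and confidence intervals

Let $\mu_0=\int\mathcal K^2$. We estimate $\mathcal I(t)$ by the symmetric matrix $\widehat{\mathcal I}(t)$ with
$$
w^\top\widehat{\mathcal I}(t)w=\min_{u,v}\sum_{i\ne j}\int\mathcal K_h(s-t)e^{\widehat\alpha_i(t)+\widehat\beta_j(t)+Z_{ij}(s)^\top\widehat\gamma(t)}\{w^\top Z_{ij}(s)-u_i-v_j\}^2ds.
$$
In the next two theorems $t\in[a,b]$ is fixed, Conditions 1–5 hold, and the left side of (4) tends to zero.

**Theorem 3.** *If $\sqrt{h\Lambda(t)}\{L_n^2h^2+\Gamma_n^2\rho_n(t)^2\}\to0$, then*
$$
(h/\mu_0)^{1/2}\,\mathcal I(t)^{1/2}\{\widehat\gamma(t)-\gamma^*(t)\}\xrightarrow{d}N(0,I_p).
$$
*Moreover, $\mathcal I(t)^{-1/2}\widehat{\mathcal I}(t)\mathcal I(t)^{-1/2}\to I_p$ in probability.*

**Theorem 4.** *Let $\mathcal A\subset[2n-1]$ have fixed size. Suppose that $hd_k(t)\to\infty$ and $hd_k(t)\Gamma_n^2\rho_n(t)^2\to0$ for each $k\in\mathcal A\cup\{2n\}$. Put $\sigma_k=1$ for $k\le n$ and $\sigma_k=-1$ otherwise, and let*
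$$
\Omega=\frac{\mu_0}{h}\Big(\frac{1\{k=l\}}{d_k(t)}+\frac{\sigma_k\sigma_l}{d_{2n}(t)}\Big)_{k,l\in\mathcal A}.
$$
*Then $\Omega^{-1/2}\{\widehat\eta(t)-\eta^*(t)\}_{\mathcal A}$ converges in distribution to a standard normal vector. Also, $\widehat d_k(t)/d_k(t)\to1$ in probability for $k\in\mathcal A\cup\{2n\}$.*

With $z$ the appropriate normal quantile, asymptotically valid confidence intervals are therefore
$$
\widehat\gamma_l(t)\pm z\Big\{\frac{\mu_0}{h}\big[\widehat{\mathcal I}(t)^{-1}\big]_{ll}\Big\}^{1/2},\qquad
\widehat\eta_k(t)\pm z\Big\{\frac{\mu_0}{h}\Big(\frac1{\widehat d_k(t)}+\frac1{\widehat d_{2n}(t)}\Big)\Big\}^{1/2}.
$$

**Remark 5.** For bounded $\kappa_n$ and $L_n$, Theorem 3 needs only $h\Lambda_n/\log^2M_n\to\infty$ and $\Lambda_nh^5\to0$. Such bandwidths exist whenever $\Lambda_n\to\infty$. No bias correction is needed, even when no degree parameter can be estimated consistently. Theorem 4 requires large degrees only of the nodes under study and the reference node.

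## 5 Discussions

The two groups of parameters have different sparsity limits. Each degree parameter needs enough interactions at its own node, whereas the homophily parameter needs only enough interactions in the whole network. The reason is that, once the observed degrees have been factored out, the errors in the degree estimates enter the homophily equation only through a degenerate quadratic form.

Several questions remain. The thresholds are proved sharp for bounded covariates, and we do not claim that the power of $\Gamma_n$ in (4) is optimal. The bandwidths in Theorem 2 depend on expected degrees, and we have not analysed a data-driven choice. Our covariates are external, as in Chen et al. (2023). The history-dependent covariates permitted by Chen et al. (2025) are not covered.

# Supplementary Material

## A Preliminaries

We drop the subscript $n$ and, when it is fixed, the argument $t$. The constants in $C$, $O(\cdot)$ and $\asymp$ depend only on the quantities listed in Theorem 1, and $c_*$ is chosen small after them. Put $\epsilon=L^2h^2$ and $m=h\Lambda(t)$. By (4),
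$$
Lh\le\sqrt{c_*},\qquad m\ge c_*^{-2}\log M,\qquad B,\ \kappa,\ h^{-1}\le CM.
$$

Regard the data as one Poisson process $N$ on $\mathcal X=[n]^2\times[0,\tau]$, with points $z=(i,j,s)$ and intensity measure $\lambda$. Let $I$ and $J$ denote the first two coordinates, and let $Z(z)=Z_{ij}(s)$. For a measure $\mu$, write $\mu(f)=\int f\,d\mu$ and $\mu_{ij}=\mu(I=i,J=j)$. We write $\mu(f\mid k)$ for the conditional mean given $I=k$ if $k\le n$, and given $J=k-n$ otherwise. A function $u_I+v_J$ is called *additive*.

We use two standard facts. Bernstein's inequality (Reynaud-Bouret, 2003) states that, for bounded $g$ and $y>0$,
$$
\mathbb P\Big\{|(N-\lambda)(g)|>\sqrt{2y\lambda(g^2)}+y\|g\|_\infty/3\Big\}\le2e^{-y}. \tag{A.1}
$$
By Doob's inequality for the exponential martingale, the same bound holds for the running maximum in time. The Mecke formula (Last and Penrose, 2017, Theorem 4.1) states that $\mathbb E\sum_{z\in N}F(z,N)=\int\mathbb EF(z,N+\delta_z)\lambda(dz)$ for $F\ge0$.

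The first lemma is Dobrushin's contraction argument.

**Lemma 1.** *Let $\mu$ be a finite measure on $\mathcal S\times\mathcal R\times[0,\tau]$ that gives positive mass to every sender in $\mathcal S$ and every receiver in $\mathcal R$. Put $T_{ij}=\mu(J=j\mid i)$, and suppose that $\sum_j\min(T_{ij},T_{i'j})\ge1/A$ for all $i,i'\in\mathcal S$. Then every additive $g$ satisfies*
$$
\|g\|_\infty\le5A\max_k|\mu(g\mid k)|,
$$
*where the supremum is over all of $\mathcal S\times\mathcal R$. Hence $\mu(g^2)>0$ for additive $g\neq0$, and the $L^2(\mu)$ projection $\Pi_\mu$ onto additive functions satisfies $\|\Pi_\mu f\|_\infty\le5A\max_k|\mu(f\mid k)|$.*

*Proof.* Let $g=u_I+v_J$ and $D=\max_k|\mu(g\mid k)|$. The two families of conditional means are $u+Tv$ and $v+T'u$, where $T'$ is also a stochastic matrix. Write osc for maximum minus minimum. The overlap assumption gives $\operatorname{osc}(Tv)\le(1-1/A)\operatorname{osc}(v)$. Therefore
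$$
\operatorname{osc}(v)\le2D+\operatorname{osc}(u)\le4D+(1-1/A)\operatorname{osc}(v),
$$
so $\operatorname{osc}(v)\le4AD$. Finally, $u_i+v_j=\mu(g\mid i)+v_j-(Tv)_i$ has absolute value at most $D+4AD$. The last assertion holds because $f$ and $\Pi_\mu f$ have the same conditional means. ∎

**Lemma 2.** *Under Condition 5, $B\le3e^{6G}$, where $G=\sup_{i,j,t}|Z_{ij}(t)^\top\gamma^*(t)|$.*

*Proof.* Put $a_i=e^{\alpha_i^*}$ and $b_j=e^{\beta_j^*}$. For any $i,j$, possibly equal, and for $k\ne j$, $l\ne i$, we have $a_ib_j\lambda_{kl}\le e^{3G}\lambda_{il}\lambda_{kj}$. Since $\sum_{k\ne j,l\ne i}\lambda_{kl}\ge\Lambda-d_j-d_{n+i}\ge\Lambda/3$, summing gives
$$
a_ib_j\Lambda\le3e^{3G}d_id_{n+j}.
$$
This yields $\Lambda\lambda_{ij}\le3e^{4G}d_id_{n+j}$. Summing it over $i=j$ gives $\sum_ka_kb_k\le e^{3G}\Lambda$, and so $\sum_{k,l}a_kb_l\le2e^{3G}\Lambda$. For $i\ne j$ it follows that $d_id_{n+j}\le e^{2G}a_ib_j\sum_{k,l}a_kb_l\le2e^{6G}\lambda_{ij}\Lambda$. ∎

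Let $\pi_{ij}(s,t)=\alpha_i^*(t)+\beta_j^*(t)+Z_{ij}(s)^\top\gamma^*(t)$. For $t\in[a,b]$ define
$$
P(i,j,ds)=\bar\Lambda^{-1}\mathcal K_h(s-t)e^{\pi_{ij}(s,t)}1\{i\ne j\}\,ds,\qquad Y(dz)=\bar\Lambda^{-1}\mathcal K_h(s-t)N(dz),
$$
where $\bar\Lambda$ makes $P$ a probability measure. Then $\bar Y:=\mathbb EY=e^\psi P$, with $\psi=\pi_{ij}(s,s)-\pi_{ij}(s,t)$. Let $r_i=P(I=i)$ and $r_{n+j}=P(J=j)$. The corresponding margins of $Y$ are $\widehat r_k=\widehat d_k/\bar\Lambda$.

**Lemma 3.** *Under the assumptions of Theorem 1, the following hold.*

*(i) We have $\bar Y\le CP$, and $\bar\Lambda P_{ij}\asymp\lambda_{ij}(t)\asymp\lambda_{ij}(s)$ for $|s-t|\le2h$. Also $r_k\le0.35$, and $(CB)^{-1}\le P_{ij}/(r_ir_{n+j})\le CB$ for $i\ne j$.*

*(ii) Lemma 1 applies to $P$ with $A=CB$. With $\widetilde Z=Z-\Pi_PZ$, we have $H_P:=P(\widetilde Z\widetilde Z^\top)\succeq\varsigma I_p/2$. The function $W=H_P^{-1/2}\widetilde Z$ satisfies*
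$$
P(W\mid k)=0\ \ (k\in[2n]),\qquad P(WW^\top)=I_p,\qquad \|W\|_\infty\le CB\kappa.
$$

*(iii) $|\bar Y_{ij}-P_{ij}|\le C\epsilon P_{ij}$ and $\|\bar Y(W)\|\le C\epsilon$.*

*(iv) For $t'\in[a,b]$ with $|t-t'|\le h$,*
$$
\int\big|\mathcal K_h(s-t)e^{\pi_{ij}(s,t)}-\mathcal K_h(s-t')e^{\pi_{ij}(s,t')}\big|\,ds\le C\lambda_{ij}(t)|t-t'|/h.
$$

*Proof.* For $|s-t|\le2h$, Conditions 1 and 2 and Taylor's formula give
$$
\pi_{ij}(s,t)=\pi_{ij}(t,t)+O(Lh),\qquad \psi=(s-t)\dot\pi_{ij}+O(\epsilon), \tag{A.2}
$$
where $\dot\pi_{ij}$ does not depend on $s$ and $|\dot\pi_{ij}|\le L$. Thus $\bar\Lambda P_{ij}$ and $\lambda_{ij}(s)$ both equal $\lambda_{ij}(t)\{1+O(Lh)\}$. This proves (i).

By (i), $P(J=j\mid i)\ge r_{n+j}/(CB)$ for $j\ne i$, and any two receivers have total mass at most $0.7$. Hence Lemma 1 applies with $A=CB$, and $\|\widetilde Z\|_\infty\le CB\kappa$.

Next, $(w^\top H_Pw)^{1/2}$ is the $L^2(P)$ distance from $w^\top Z$ to the additive functions. Replacing $Z_{ij}(s)$ by $Z_{ij}(t)$ changes it by at most $Lh\|w\|$. Then replacing $P_{ij}$ by $\lambda_{ij}(t)/\Lambda(t)$ changes it by a factor $1+O(Lh)$. By Condition 3,
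$$
w^\top H_Pw=\{1+O(Lh)\}\,w^\top H(t)w. \tag{A.3}
$$
This proves (ii).

By (A.2), $e^{\pi_{ij}(s,t)}(e^\psi-1)=\lambda_{ij}(t)\{(s-t)\dot\pi_{ij}+O(\epsilon)\}$. The linear term integrates to zero against the symmetric kernel, which gives the first bound in (iii). Put $W_0(i,j,s)=W(i,j,t)$. On the support of $P$ we have $W=W_0+O(Lh)$, so $P(\|W_0\|)\le C$. Since $P(W)=0$,
$$
\bar Y(W)=(\bar Y-P)(W_0)+O(Lh)P(|e^\psi-1|)=O(\epsilon).
$$

Part (iv) follows from Condition 4, the bound $|\pi_{ij}(s,t)-\pi_{ij}(s,t')|\le CL|t-t'|$, and $Lh\le1$. ∎

Write $\xi=Y-\bar Y$, and let $\|\cdot\|_\nu$ denote the $L^\nu$ norm of a random variable. The next proof uses a standard decoupling device (see de la Peña and Giné, 1999).

**Lemma 4.** *For $2\le\nu\le m$ and bounded non-random functions $f$ on $\mathcal X$ and $g$ on $\mathcal X^2$,*
$$
\|\xi(f)\|_\nu\le C\Big\{\sqrt{\frac{\nu P(f^2)}m}+\frac\nu m\|f\|_\infty\Big\},\qquad \|(\xi\otimes\xi)(g)\|_\nu\le C\frac\nu m\|g\|_\infty.
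$$

*Proof.* The integrand $f\mathcal K_h/\bar\Lambda$ is bounded by $C\|f\|_\infty/m$, and its squared $L^2(\lambda)$ norm is at most $CP(f^2)/m$. Integrating (A.1) gives the first bound. In particular, $\|Y(1)\|_\nu\le C$.

For the second bound, assume $\|g\|_\infty\le1$. The diagonal part $D=\sum_{z\in N}g(z,z)\{\mathcal K_h(s-t)/\bar\Lambda\}^2$ satisfies $|D|\le CY(1)/m$.

Assign each point of $N$ to one of two classes by a fair coin. This splits $Y$ into independent parts $Y_1$ and $Y_2$. Put $\xi_l=Y_l-\bar Y/2$. The first bound also holds for $\xi_1$ and $\xi_2$, and expanding the product shows that
$$
4\,\mathbb E\{(\xi_1\otimes\xi_2)(g)\mid N\}=(\xi\otimes\xi)(g)-D.
$$
By Jensen's inequality, it suffices to bound $\|\xi_1(f)\|_\nu$, where $f(z)=\xi_2\{g(z,\cdot)\}$.

We have $\|f\|_\infty\le Y_2(1)+C$. Also, by Jensen's inequality and the first bound,
$$
\mathbb E\{P(f^2)^{\nu/2}\}\le\int\mathbb E|f(z)|^\nu P(dz)\le(C\sqrt{\nu/m})^\nu.
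$$
Applying the first bound conditionally on $Y_2$ now gives $\|\xi_1(f)\|_\nu\le C\nu/m$. ∎

## B Proofs of Theorems 1–4

### B.1 Proof of Theorem 1

Put $x_k=\widehat r_k/r_k$, and rescale $P$ by the observed margins:
$$
Q=x_Ix_{n+J}P.
$$
The individual $x_k$ need not be close to one, and most may be zero. The next lemma shows that $Q$ nevertheless almost solves the estimating equations. Define
$$
e_i(f)=P\{f\,(x_{n+J}-1)\mid i\},\qquad e_{n+j}(f)=P\{f\,(x_I-1)\mid n+j\}.
$$

**Lemma 5.** *With probability at least $1-C/M$, for all $t\in[a,b]$ and all $k$ active at $t$,*
$$
|Y(1)-1|+|\widehat r_k-r_k|+\|Y(W)\|\le C\rho, \tag{B.1}
$$
$$
|e_k(1)|\le CB\rho,\qquad \|e_k(W)\|\le CB^2\kappa\rho, \tag{B.2}
$$
$$
\|Q(W)\|\le CB^2\kappa\rho^2,\qquad \|Q(WW^\top)-I_p\|\le CB^2\kappa^2\rho. \tag{B.3}
$$

*Proof. Step 1: a fixed time and index.* Take $\nu=C_1\log M$, with $C_1$ chosen in Step 3. For a non-random function $g$ on $[n]^2$, Lemmas 3(iii) and 4 give
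$$
\|(Y-P)(g)\|_\nu\le C\|g\|_\infty\rho,\qquad \|U(g)\|_\nu\le C\|g\|_\infty\rho^2, \tag{B.4}
$$
where
$$
U(g)=\sum_{i,j}g(i,j)(\widehat r_i-r_i)(\widehat r_{n+j}-r_{n+j}).
$$
For the second bound, split each $\widehat r_k-r_k$ into its centred part and its mean, which is $O(\epsilon r_k)$. The four resulting sums have norms at most $C\|g\|_\infty$ times $\nu/m$, $\epsilon\sqrt{\nu/m}$, $\epsilon\sqrt{\nu/m}$ and $\epsilon^2$.

Likewise, each coordinate of $Y(W)$ has norm at most $C(\sqrt{\nu/m}+B\kappa\nu/m+\epsilon)\le C\rho$.

For bounded $f$, put $g_f(i,j)=(r_ir_{n+j})^{-1}\int f(i,j,s)P(i,j,ds)$. By Lemma 3(i), $\|g_f\|_\infty\le CB\|f\|_\infty$. Direct expansion gives
$$
e_i(f)=(Y-P)\{g_f(i,J)\},\qquad e_{n+j}(f)=(Y-P)\{g_f(I,j)\},
$$
$$
Q(f)-P(f)=\sum_{k=1}^{2n}(\widehat r_k-r_k)P(f\mid k)+U(g_f).
$$
When $f$ is a coordinate of $W$, both $P(f)$ and the sum over $k$ vanish, so only the quadratic term remains.

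Apply (B.4) with $f$ equal to $1$, to a coordinate of $W$, and to an entry of $WW^\top$. Since $B\rho\le1$, all the bounds (B.1)–(B.3) hold in $L^\nu$. By Markov's inequality, after enlarging $C$, each fails with probability at most $CM^{-C_1}$.

*Step 2: the active indices.* Each statistic indexed by $k$ has the form $T_k=(Y-P)(g_k)$, where $\|g_k\|_\infty\le G$ and $G$ is $1$, $CB$ or $CB^2\kappa$. Adding a point to $N$ changes $T_k$ by at most $CG/m\le CG\rho$.

The number of senders $i$ that have an event in $[0,\tau]$ and satisfy $|T_i|>2CG\rho$ is at most $\sum_{z\in N}1\{|T_{I(z)}|>2CG\rho\}$. By the Mecke formula, its expectation is at most
$$
\lambda(\mathcal X)\max_i\mathbb P(|T_i|>CG\rho)\le CM^{1-C_1}.
$$
Receivers are treated in the same way. Thus, at a fixed $t$, the bounds hold for all indices having an event in $[0,\tau]$, except with probability $CM^{1-C_1}$.

*Step 3: all times.* Let $\Delta=|t-t'|\le h$. By Lemma 3(iv), $\bar\Lambda$ and the $r_k$ change by factors $1+O(\Delta/h)$. The conditional laws of $P$ given $I$, $J$ or $(I,J)$ change by $O(\Delta/h)$ in total variation.

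Since $\widetilde Z_t-\widetilde Z_{t'}=-\Pi_{P_t}\widetilde Z_{t'}$, Lemma 1 gives $\|\widetilde Z_t-\widetilde Z_{t'}\|_\infty\le CB^2\kappa\Delta/h$. Recall that $H_P\succeq\varsigma I_p/2$ and $B,\kappa,h^{-1}\le CM$. It follows that $W$, and the functions $g_f$ and $P(f\mid k)$ used above, are bounded and Lipschitz in $t$, with constants at most $C$ times an absolute power of $M$.

The event $N(\mathcal X)\le M^2$ has probability at least $1-\tau/M$. On it, $Y$ obeys bounds of the same kind in total variation. Hence all statistics in (B.1)–(B.3) have Lipschitz constants at most $CM^{C_2}$, for an absolute constant $C_2$.

Finally, $\rho(t)^2\ge1/(\tau M)$ and $\rho(t)\asymp\rho(t')$. So it is enough to have the bounds on a grid of mesh $M^{-C_2-1}$. Take $C_1=C_2+3$ and use a union bound. ∎

*Proof of Theorem 1.* Work on the event of Lemma 5 and fix $t$. Let $\mathcal S$ and $\mathcal R$ be the sets of active senders and receivers. We restrict all functions to $\mathcal S\times\mathcal R\times[0,\tau]$, which carries both $Y$ and $Q$. Recall that $\Gamma^2\rho=B^4\kappa^2\rho\le c_*$.

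*Step 1: the margins of $Q$.* The $k$th margin of $Q$ is $\widehat r_k\{1+e_k(1)\}$. In particular $Q(1)\le2$. For $j\ne i$,
$$
Q(J=j\mid i)=\frac{P_{ij}}{r_ir_{n+j}}\cdot\frac{\widehat r_{n+j}}{1+e_i(1)}\ge\frac{\widehat r_{n+j}}{CB}.
$$
By (B.1), $\sum_{j\notin\{i,i'\}}\widehat r_{n+j}\ge0.3-C\rho\ge1/4$. Hence Lemma 1 applies to $Q$ with $A=CB$.

Any additive $g$ can be written as $u_I+v_J$ with $\|u\|_\infty,\|v\|_\infty\le2\|g\|_\infty$. Therefore (B.2) gives
$$
|(Y-Q)(g)|\le CB\rho\|g\|_\infty\qquad(g\text{ additive}). \tag{B.5}
$$

*Step 2: the information under $Q$.* Since $P(W\mid k)=0$, we have $Q(W\mid k)=e_k(W)/\{1+e_k(1)\}$. Lemma 1 and (B.2) give $\|\Pi_QW\|_\infty\le CB^3\kappa\rho$.

Put $V=W-\Pi_QW$ and $H_Q=Q(VV^\top)$. Then $\|V\|_\infty\le CB\kappa$. By orthogonality and (B.3),
$$
\|H_Q-I_p\|\le CB^2\kappa^2\rho+CB^6\kappa^2\rho^2\le CB^2\kappa^2\rho\le1/2. \tag{B.6}
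$$
By (B.3) and (B.5),
$$
(Y-Q)(V)=Y(W)-Q(W)-(Y-Q)(\Pi_QW)=Y(W)+O(\Gamma^2\rho^2). \tag{B.7}
$$

Let $\mathcal V$ be the space of functions $u_I+v_J+Z^\top w$. It is the $Q$-orthogonal sum of the additive functions and the span of the coordinates of $V$. By Lemma 1 and (B.6), $L^2(Q)$ is an inner product on $\mathcal V$, and the coefficient $w$ is determined by the function. The projection onto $\mathcal V$ is
$$
\Pi f=\Pi_Qf+V^\top H_Q^{-1}Q(Vf).
$$
The Cauchy–Schwarz inequality gives $\|Q(Vf)\|\le C\|f\|_\infty$. Hence $\|\Pi f\|_\infty\le CB\kappa\|f\|_\infty$.

*Step 3: existence and uniqueness.* Write a candidate solution as
$$
\alpha_i=\alpha_i^*+\log x_i+u_i,\qquad\beta_j=\beta_j^*+\log x_{n+j}+v_j,\qquad\gamma=\gamma^*+w,
$$
and let $\phi=u_I+v_J+Z^\top w$. Then (3) is equivalent to
$$
Q(e^\phi f)=Y(f)\qquad\text{for all }f\in\mathcal V. \tag{B.8}
$$
Two solutions satisfy $Q\{(e^\phi-e^{\phi'})(\phi-\phi')\}=0$, so they coincide.

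Let $\phi_0\in\mathcal V$ be defined by $Q(\phi_0f)=(Y-Q)(f)$ for all $f\in\mathcal V$. Then $\phi_0=g_0+V^\top\vartheta_0$, where $g_0$ is additive and
$$
Q(g_0\mid k)=-\frac{e_k(1)}{1+e_k(1)},\qquad \vartheta_0=H_Q^{-1}(Y-Q)(V).
$$
Lemma 1 gives $\|g_0\|_\infty\le CB^2\rho$. By (B.1), (B.6) and (B.7), $\vartheta_0=Y(W)+O(\Gamma^2\rho^2)=O(\rho)$. Thus $\|\phi_0\|_\infty\le\omega:=C\Gamma\rho$.

Equation (B.8) says that $\phi$ is a fixed point of
$$
\Phi(\phi)=\phi_0-\Pi(e^\phi-1-\phi).
$$
On the ball $\{\phi\in\mathcal V:\|\phi\|_\infty\le2\omega\}$, the function $e^\phi-1-\phi$ is bounded by $4\omega^2$ and has Lipschitz constant at most $4\omega$. Since $B\kappa\omega\le Cc_*$, the map $\Phi$ is a contraction of this ball into itself. A solution with $\|\phi\|_\infty\le2\omega$ therefore exists.

*Step 4: the error bounds.* Write the solution as $\phi=g+V^\top\vartheta$ with $g$ additive. Then
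$$
\vartheta=\vartheta_0-H_Q^{-1}Q\{V(e^\phi-1-\phi)\}=\vartheta_0+O(\omega^2).
$$
Since $V-H_P^{-1/2}Z$ is additive, $w=H_P^{-1/2}\vartheta$. We obtain
$$
H_P^{1/2}(\widehat\gamma-\gamma^*)=Y(W)+O(\Gamma^2\rho^2), \tag{B.9}
$$
and (5) follows from (B.1).

Furthermore, $|u_i+v_j|\le\|\phi\|_\infty+\kappa\|w\|\le C\Gamma\rho$ on all of $\mathcal S\times\mathcal R$. Lemma 3(iii) gives $\log x_k=\log(\widehat d_k/\mathbb E\widehat d_k)+O(\epsilon)$. This proves (6).

*Step 5: part (ii).* Let $\mathcal M_k$ be the compensated process counting the events of index $k$, so that $\widehat d_k-\mathbb E\widehat d_k=\int\mathcal K_h(s-t)\,d\mathcal M_k(s)$. Cover $[a,b]$ by at most $C/h$ subintervals of length at most $h$.

Consider the $h$-neighbourhood of one subinterval. By Lemma 3(i), the expected count on it is at most $Chd_k(t)$ for every $t$ in the subinterval. By the maximal form of (A.1), the oscillation of $\mathcal M_k$ there is at most $C\{\sqrt{hd_k(t)\ell_k}+\ell_k\}$, except with probability $2e^{-\ell_k}$.

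Integrate by parts, using $\int|\mathcal K_h'|\le C/h$ and $\mathbb E\widehat d_k\asymp d_k$. When $\ell_k\le c_*hd_k(t)$, this gives
$$
|\widehat d_k/\mathbb E\widehat d_k-1|\le C\sqrt{\ell_k/(hd_k)}\le1/2.
$$
A union bound over subintervals and indices proves (7). ∎

### B.2 Proof of Theorem 2

Constants may now depend on $a$, $b$, $\delta$ and the bounds for $\kappa$ and $L$. We have $\Gamma\le C$ by Lemma 2, and $d_k(t)\asymp d_k(a)$ on $[0,\tau]$.

*Upper bounds.* If $h=R_\gamma^{1/2}\to0$, then $h^5=\log(e+\Lambda_n)/\Lambda_n$. Hence $\rho\le Ch^2$ and $M\to\infty$, and (5) gives the first claim.

If $h=R_\eta^{1/2}\to0$, then
$$
h^5\ge\log(e+kd_{(k)})/d_{(k)}\qquad(k\in[2n]).
$$
The function $\log(e+x)/x$ is decreasing and $d_{(1)}\le\Lambda_n$, so again $\rho\le Ch^2$ and $M\to\infty$.

In Theorem 1(ii), assign the value $3\log(e+kd_{(k)})$ to the index of rank $k$. For large $n$ all indices then meet the requirement there, and the right side of (7) is at most $Ch^2$. The exceptional probability is at most
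$$
Ch^{-1}\sum_k(kd_{(k)})^{-3}\le Ch^{14}\to0.
$$
Together with (6), this gives the second claim.

*Lower bounds.* We use the following form of Fano's inequality (Tsybakov, 2009, Theorem 2.5). Suppose that a null parameter and $T\ge4$ alternatives are pairwise at distance at least $2s$. Suppose also that each alternative has Kullback–Leibler divergence at most $0.01\log T$ from the null. Then every estimator has error at least $s$ with probability at least $1/2$ under one of these parameters.

For $\gamma$, let $(D,k)=(\Lambda_n,1)$. For $\eta$, let $k$ attain the maximum in $R_\eta$, and let $D=d_{(k)}$. Put
$$
h_0=\min\{1,(b-a)/8\}\,R(D,k)^{1/2}.
$$
Choose $\lfloor(b-a)/(2h_0)\rfloor$ intervals of length $2h_0$ in $[a,b]$ with disjoint interiors. Fix a smooth function $\varphi$ supported in $[-1,1]$ with $\varphi(0)=1$. To an interval with centre $t_0$, attach the bump $\delta_1h_0^2\varphi\{(t-t_0)/h_0\}$.

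For $\gamma$, an alternative adds one bump to $\gamma_1^*$. For $\eta$, it uses one bump and one of the $k$ indices $l$ of smallest degree:

- If $l<2n$, the bump is added to $\eta_l^*$.
- If $l=2n$, it is added to every $\alpha_i^*$ and subtracted from every $\beta_j^*$ with $j<n$.

In either case, only the intensities that are summed in $d_l$ change.

For small $\delta_1$, all alternatives lie in $\Theta_\delta$. They are at uniform distance at least $\delta_1h_0^2$ from one another and from $\theta^*$. Their number satisfies
$$
T\ge\max\big[4,\ \{kD/\log(e+kD)\}^{1/5}\big],
$$
so $\log T\ge C^{-1}\log(e+kD)$.

If the log-intensities change by $\Delta_{ij}(t)$, the divergence from the null is
$$
\sum_{i\ne j}\int\lambda_{ij}\big(\Delta_{ij}e^{\Delta_{ij}}-e^{\Delta_{ij}}+1\big)\,dt\le C\delta_1^2h_0^5D\le C\delta_1^2\log(e+kD).
$$
This is at most $0.01\log T$ when $\delta_1$ is small. Since $h_0^2\asymp R(D,k)$, part (ii) follows. ∎

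### B.3 Proofs of Theorems 3 and 4

A compensated Poisson integral is asymptotically standard normal if its covariance tends to the identity and its integrand tends to zero uniformly. This follows by expanding its characteristic function. Note also that $\rho\to0$ forces $M\to\infty$, so the event of Lemma 5 has probability tending to one.

*Proof of Theorem 3.* By (B.9), Lemma 3(iii) and the assumption of the theorem,
$$
\sqrt m\,H_P^{1/2}(\widehat\gamma-\gamma^*)=\sqrt m\,\xi(W)+o_p(1).
$$
The integrand of $\sqrt m\,\xi(W)$ is $O(B\kappa/\sqrt m)=o(1)$.

On the kernel window, $W(i,j,s)=W(i,j,t)+O(Lh)$ and (A.2) holds. Hence both $P(WW^\top)=I_p$ and $(m/\mu_0)\operatorname{Cov}\{\xi(W)\}$ equal
$$
\Lambda(t)^{-1}\sum_{i\ne j}\lambda_{ij}(t)W(i,j,t)W(i,j,t)^\top+O(Lh).
$$
Thus $\sqrt{m/\mu_0}\,\xi(W)\to N(0,I_p)$.

By (A.3), the non-random matrix $A_n=H(t)^{1/2}H_P^{-1/2}$ satisfies $A_n^\top A_n\to I_p$. Every subsequential limit of $A_n$ is orthogonal, so multiplying by $A_n$ preserves the normal limit. This proves the first assertion.

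The fitted measure in the definition of $\widehat{\mathcal I}$ is $\bar\Lambda e^\phi Q$, and $\|\phi\|_\infty\to0$. Therefore, uniformly in $w\neq0$,
$$
w^\top\widehat{\mathcal I}w=\{1+o_p(1)\}\,\bar\Lambda\,w^\top H_P^{1/2}H_QH_P^{1/2}w.
$$
The second assertion follows from (B.6), (A.3) and $\bar\Lambda/\Lambda\to1$. ∎

*Proof of Theorem 4.* For $k\in\mathcal A\cup\{2n\}$, put
$$
\zeta_k=(hd_k/\mu_0)^{1/2}(\widehat d_k/\mathbb E\widehat d_k-1).
$$
Its variance tends to one, and its integrand is $O\{(hd_k)^{-1/2}\}$. Distinct senders give independent variables, as do distinct receivers. For a sender $i$ and a receiver $j$, the covariance is at most
$$
C\lambda_{ij}/\sqrt{d_id_{n+j}}\le CB\sqrt{d_id_{n+j}}/\Lambda.
$$
This tends to zero because $Bd_k/\Lambda\le hd_k\Gamma^2\rho^2\to0$.

Hence $\zeta$ is asymptotically standard normal. In particular, these indices are active with probability tending to one, and $\widehat d_k/d_k\to1$ in probability.

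By (6) and a Taylor expansion of the logarithm,
$$
\widehat\eta_k-\eta_k^*=\sqrt{\frac{\mu_0}{hd_k}}\{\zeta_k+o_p(1)\}+\sigma_k\sqrt{\frac{\mu_0}{hd_{2n}}}\{\zeta_{2n}+o_p(1)\}+O_p(\Gamma\rho).
$$
In matrix form, the right side is $G_n\{\zeta+o_p(1)\}+O_p(\Gamma\rho)$ with $G_nG_n^\top=\Omega$. The matrix $\Omega^{-1/2}G_n$ has orthonormal rows, and
$$
\|\Omega^{-1/2}\|\,\Gamma\rho\le\max_{k\in\mathcal A}(hd_k/\mu_0)^{1/2}\,\Gamma\rho\to0.
$$
The result follows. ∎

### B.4 Proof of Remark 3

(a) The proof of Theorem 1 uses the regularity of the covariate paths only through Lemma 3. It therefore suffices to verify that lemma with $\epsilon=Lh$ when $\kappa$ is bounded.

In this case $|\partial_t\pi_{ij}(s,t)|\le CL$ and $|\pi_{ij}(s,t)-\pi_{ij}(t,t)|\le C$. Hence $\psi=O(Lh)$, which gives (iv) and the comparisons up to constants in (i).

Since $e^{\pi_{ij}(s,t)}=\lambda_{ij}(s)\{1+O(Lh)\}$, Condition 5 at each time $s$ gives $r_k\le0.35$. Minimizing over additive functions separately at each $s$, and using Condition 3, gives $H_P\succeq\{1-O(Lh)\}\varsigma I_p$. The rest of (ii) follows as before. Part (iii) follows from $\bar Y=e^\psi P$ and $P(\|W\|)\le\sqrt p$.

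(b) For covariates that are constant in time, $\bar\Lambda=\Lambda(t)$ and $P_{ij}=\lambda_{ij}(t)/\Lambda(t)$ at every bandwidth. Let $Y^{(1)}$ and $Y^{(2)}$ be the measures $Y$ at bandwidths $h_1$ and $h_2$. Build $Q$ from $Y^{(1)}$, and let $\rho'$ be the replacement for $\rho$ specified in the remark.

The two-bandwidth equations are (B.8) with $Y$ replaced by the linear functional $Y'$ on $\mathcal V$ that agrees with $Y^{(1)}$ on additive functions and has $Y'(Z)=Y^{(2)}(Z)$. By (B.4) and the grid argument of Lemma 5,
$$
\|Y^{(2)}(Z)-Y^{(1)}(Z)\|\le C\rho'\qquad(t\in[a,b])
$$
with probability at least $1-C/M$. Hence
$$
Y'(W)=Y^{(1)}(W)+H_P^{-1/2}\{Y^{(2)}(Z)-Y^{(1)}(Z)\}=O(\rho').
$$
Steps 1–4 of the proof of Theorem 1 use $Y$ only as a linear functional on $\mathcal V$ satisfying (B.1)–(B.3). They therefore apply to $Y'$ with $\rho'$ in place of $\rho$. Step 5 is unchanged. ∎
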